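\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sign}{\mathop{\rm sign}}
\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MBP}{M_{\rm BP}}
\newcommand{\MSP}{M_{\rm SP0}}
\newcommand{\MTA}{M_{\rm TABP}}
\newcommand{\pKS}{p_{\rm KS}}
\newcommand{\pRS}{p_{\rm RS}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Survey propagation at finite connectivity]{Unweighted survey propagation reaches the optimal threshold of the two-body Sourlas code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare belief propagation (BP), its time average, and survey propagation with zero Parisi parameter (SP0) on two-body Sourlas codes at zero temperature. SP0 was known to be no worse than BP in the limit of infinite connectivity. We prove that at every finite connectivity it decodes down to the information theoretic threshold, and we find its limiting overlap in a range of noise where that of BP vanishes. We also prove that averaging two successive BP decisions never lowers the overlap, and strictly raises it in the magnetised phase below the de Almeida--Thouless point. Finally, we show that on locally tree like graphs the time histogram of BP reproduces SP0, although the resulting decisions can differ.
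\end{abstract}

\section{Introduction}

Sparse error correcting codes owe their usefulness to decoders that exchange simple messages along a graph. Such decoders often work with coarse messages and without knowledge of the noise level. They may then fail to converge, and one would like to know how much information can still be recovered from their fluctuating output.

The codes of Sourlas \cite{Sourlas}, in their finite rate form \cite{KabashimaSaad}, turn this into a question about diluted spin glasses. In the cascading construction \cite{KanterSaad} the two-body interactions are decoded first, and the result is the starting point for the higher order interactions. The overlap reached in the two-body stage therefore governs the whole scheme.

At low temperature, belief propagation (BP) stops converging at the de Almeida--Thouless (AT) instability \cite{AT}. Two remedies are survey propagation \cite{MPZ,Wemmenhove} and van Mourik's time averaged BP (TABP) \cite{Bounkong}. Hatchett and Kabashima \cite{HK}, following work on multiuser detection \cite{Kabashima}, showed that survey propagation with zero Parisi parameter (SP0) is no worse than BP when the connectivity $C$ tends to infinity. They also observed numerically that TABP and SP0 give nearly the same message distributions. They left open the comparison at finite $C$, the strictness of the improvement below the AT point, and the conditions under which TABP and SP0 coincide.

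Later analyses of survey propagation for inference \cite{Antenucci,Saglietti,Gu} concern dense systems, where the fields are Gaussian. For sparse systems the benchmark is the Kesten--Stigum (KS) threshold \cite{KS,BRZ}. It is attained by linear methods \cite{KS,Saade} and by BP matched to the channel, whose fixed point is unique \cite{YuPolyanskiy}. No recursion with a bounded message alphabet attains it \cite{Jain}. For zero temperature BP, Castellani, Krzakala and Ricci-Tersenghi \cite{Castellani} located both the AT point and the point at which the magnetisation is lost. As they note, breaking replica symmetry with zero Parisi parameter leaves the magnetisation unchanged. One might therefore expect SP0 to fail where BP does.

The purpose of this article is to show that it does not. The SP0 decision is the sign of a bias, and this sign stays informative while the bias tends to zero. As a result SP0 attains the KS threshold for every $C\geq3$. Where BP is magnetised but AT unstable, we show that a time average over two steps already gives a strict gain. For the code with $C=3$ studied in \cite{HK}, BP is thus strictly beaten by SP0 or by TABP at every noise level between the KS and AT points. To our knowledge these are the first such guarantees at finite connectivity.

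Section 2 defines the model, and sections 3 and 4 treat BP and SP0. Section 5 deals with time averaging. Section 6 compares the algorithms and shows by an example that the inequality of \cite{HK} does not carry over to finite $C$ without qualification. The longer proofs are in the appendices.

\section{Model definitions}

The source bits $\xi_i=\pm1$, $i=1,\ldots,N$, are independent and unbiased, and sit on a random $C$-regular graph with $C\geq3$. On each edge we receive $J_{ij}=\xi_i\xi_j$ with probability $p\in(\frac12,1)$ and $-\xi_i\xi_j$ otherwise, independently. We put
\be
d=C-1,\qquad \theta=2p-1,\qquad \pKS=\frac12\left(1+\frac1{\sqrt d}\right).
\ee
The code is invariant under a global flip, so its macroscopic dynamics needs an initial bias, as does that of \cite{HK}. We provide it through independent hints $y_i=\pm1$ with $\E[y_i|\xi_i]=\eta\xi_i$. The constant $\eta>0$ may be arbitrarily small, and the hints are used only for initialisation. The graph, couplings and hints form the data $\D$.

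The overlap of an estimate $\sigma$ is $M=\lim_{N\to\infty}N^{-1}\sum_i\E\,\xi_i\sigma_i$. We set $\sign0=0$, which counts as a fair guess, so the bit error rate is $(1-M)/2$. As usual in density evolution, $N\to\infty$ is taken at a fixed number of iterations $t$, before any limit $t\to\infty$. All overlaps can then be computed on the regular tree. We use the gauge $\xi_i=1$, in which the couplings are independent signs of mean $\theta$.

\section{Decoding at the replica symmetric level}

The zero temperature BP equations and decisions are
\be
u^{t+1}_{j\to i}=J_{ij}\sign\Big(\sum_{k\in\mathcal N(j)\setminus i}u^t_{k\to j}\Big),\qquad
\sigma^t_i=\sign\Big(\sum_{j\in\mathcal N(i)}u^t_{j\to i}\Big).
\label{eq:bp}
\ee
We start from $u^0_{j\to i}=J_{ij}y_jv_{j\to i}$. The $v_{j\to i}$ are drawn independently from any law $q$ on $\{-1,0,1\}$ with full support and $q(1)>q(-1)$.

For laws on $\{-1,0,1\}$, write $m(Q)=Q(1)-Q(-1)$ and $F(Q_1,\ldots,Q_n)=\E\sign(u_1+\cdots+u_n)$, with independent $u_j\sim Q_j$. Since $F$ vanishes on symmetric laws, symmetrising its arguments one at a time gives
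\be
F(Q_1,\ldots,Q_n)=\sum_j m(Q_j)k_j,\qquad k_j=\Prob(R_j=0)+\frac12\Prob(|R_j|=1).
\label{eq:tel}
\ee
Here $R_j$ is the sum of the other inputs, those with index below $j$ having been symmetrised. The coefficient $k_j\in[0,1]$ does not depend on $Q_j$, and is positive when all the laws have full support.

Let $\pi_t$ be the law of $u^t$, and let $m_t=m(\pi_t)$ and $z_t=\pi_t(0)$. Then
\be
0<m_t\leq\MBP(t)\leq Cm_t.
\label{eq:mM}
\ee
The outer inequalities follow from (\ref{eq:tel}). The middle one holds because a majority of independent, equally biased signs is at least as biased as one of them.

\begin{lemma}\label{lem:rs}
There is exactly one symmetric stationary law $\pi_*$ with full support. Let $\kappa$ be the value of $k_j$ for $d$ inputs of law $\pi_*$, and put $\pRS=\frac12(1+\frac1{d\kappa})$. Then $\pRS>\pKS$. If $p<\pRS$ and $\eta$ is small enough, $m_t\to0$. Whenever $m_t\to0$, we have $\pi_t\to\pi_*$ and $m_{t+1}/m_t\to d\theta\kappa$.
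\end{lemma}

The point $\pRS$ is the replica symmetric transition of \cite{Castellani}, equal to $7/8$ for $C=3$. The dynamical statements are proved in appendix A.

For a stationary law $\pi$, let $P_k$ be the probability that $d-1$ independent messages sum to $k$. Following \cite{Castellani}, we call $\pi$ \emph{AT unstable} if the matrix
\be
\mathcal M(P)=d\left(\begin{array}{cc}p&1-p\\1-p&p\end{array}\right)
\left(\begin{array}{cc}P_0&P_1\\P_{-1}&P_0\end{array}\right)
\label{eq:AT}
\ee
has an eigenvalue greater than one.

\section{Decoding with zero Parisi parameter}

SP0 passes laws $Q^t_{j\to i}$ on $\{-1,0,1\}$ without reweighting. The survey $Q^{t+1}_{j\to i}$ is the law of $J_{ij}\sign(\sum_ku_k)$ with independent $u_k\sim Q^t_{k\to j}$, and $Q^0_{j\to i}$ is $q$ or its reflection according to the sign $J_{ij}y_j$. As in \cite{HK}, the decision is $\sign S_i^t$, where
\be
S_i^t=F\big((Q^t_{j\to i})_{j\in\mathcal N(i)}\big).
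\ee
On a tree the incoming BP messages are independent given $\D$. By induction, $Q^t_{j\to i}$ is the conditional law of $u^t_{j\to i}$ and $S_i^t=\E[\sigma_i^t|\D]$. This recursion for conditional laws is known in probability as the higher level recursion \cite{AldousB,Mach}.

Thus $\E S^t=\MBP(t)$. The overlap of SP0, however, is $\MSP(t)=\E\sign S^t$, and it behaves very differently.

\begin{theorem}\label{thm:sp}
Let $C\geq3$, and take any $q$ and $\eta$ as above.
\begin{enumerate}
\item For all $p$ and $t$, $\MSP(t)\geq\MBP(t)^2$.
\item If $p>\pKS$ and $\MBP(t)\to0$, then
\be
\lim_{t\to\infty}\MSP(t)=M_\infty\equiv\E\sign(W_1+\cdots+W_C)>0.
\ee
The $W_j$ are independent copies of the unique solution, with mean one and finite variance, of
\be
W\stackrel{\rm law}{=}\frac{J}{d\theta}(W_1+\cdots+W_d),
\label{eq:W}
\ee
where $J$ is an independent sign of mean $\theta$.
\item If $p\leq\pKS$, then $\MSP(t)\to0$.
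\end{enumerate}
In particular, $\limsup_t\MSP(t)>0$ if and only if $p>\pKS$.
\end{theorem}

Parts (i) and (ii) are proved in appendices C and B respectively. Part (iii) follows from the theorem of \cite{BRZ}: when signs are broadcast on the regular tree with flip probability $1-p$ and $d\theta^2\leq1$, the root is asymptotically independent of all the signs at distance $t$. Given the couplings, the source bits form such a process up to known signs, and $S^t$ uses only hints at distance $t+1$.

The same theorem shows that the threshold is optimal. Revealing the true bits at distance $t$ makes the data beyond them irrelevant, and the finitely many nearer hints become uninformative as $\eta\to0$. For $p\leq\pKS$, the best overlap of any decoder therefore vanishes with $\eta$.

By lemma \ref{lem:rs}, part (ii) applies for weak hints throughout the non-empty interval $\pKS<p<\pRS$. There BP is asymptotically no better than guessing, whereas SP0 reaches an overlap that does not depend on $\eta$. The surveys approach $\pi_*$, and their small asymmetry obeys the linear recursion of Kesten and Stigum \cite{KS}. Since surveys are real valued, this is consistent with the bound of \cite{Jain}.

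\section{Time averages and their relation to SP0}

It was suggested in \cite{HK} that time averages agree with SP0 when the BP dynamics is sufficiently chaotic. On a tree like graph no such assumption is needed.

\begin{theorem}\label{thm:ta}
Consider parallel BP on any factor graph and at any temperature, with initial messages drawn independently from the initial surveys of SP0. Let $h^s$ be a given message or field at time $s$, and $P^s$ its SP0 survey. Suppose that the computation tree of $h^{t+T-1}$ contains no directed edge twice. Then, given the data, $h^t,\ldots,h^{t+T-1}$ are independent with laws $P^t,\ldots,P^{t+T-1}$.
\end{theorem}

Indeed, $h^s$ is a function of the initial messages on level $s$ of the computation tree alone. Different levels are disjoint, which gives independence in time. Different branches are also disjoint, so the law of $h^s$ obeys the SP0 recursion.

Let $\hat P$ be the histogram of these $T$ values and $\bar P=T^{-1}\sum_sP^s$. Independence and concavity give $\Var\hat P(h)\leq\bar P(h)(1-\bar P(h))/T$. If the field takes $n$ values, the Hellinger distance used in \cite{HK} therefore satisfies
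\be
\E\,2\sum_h\Big(\sqrt{\hat P(h)}-\sqrt{\bar P(h)}\Big)^2
\leq2\sum_{h:\bar P(h)>0}\frac{\Var\hat P(h)}{\bar P(h)}\leq\frac{2(n-1)}T,
\ee
where averages are conditional on the data. Thus TABP is a Monte Carlo estimate of the time average of SP0. On a random graph of bounded degree the hypothesis holds at almost all sites for $t+T\leq c\ln N$, with some $c>0$.

Applying the SP0 decision rule to the histogram gives $\sign(\sigma^t+\cdots+\sigma^{t+T-1})$, whose overlap we denote by $\MTA(t,T)$. Close histograms need not give close decisions. Theorem \ref{thm:ta} and (\ref{eq:tel}) imply
\be
|\MTA(t,T)|\leq\sum_{s=t}^{t+T-1}\E|S^s|.
\label{eq:tabound}
\ee
For $\pKS<p<\pRS$ and weak hints, $\E|S^s|=O(m_s)$ by appendix B, and this decays exponentially. The overlap of TABP then tends to zero as $t\to\infty$, uniformly in $T$, while that of SP0 does not.

When BP is magnetised, on the other hand, even the shortest average helps.

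\begin{theorem}\label{thm:two}
For all $C\geq3$, $p$ and $t$,
\be
G_t\equiv\MTA(t,2)-\frac12\big[\MBP(t)+\MBP(t+1)\big]\geq0.
\ee
If $\pi_t$ converges to an AT unstable law with full support and positive mean, then $\liminf_tG_t>0$.
\end{theorem}

The proof, in appendix C, rests on a property preserved by the dynamics: a correct message is more likely to be repeated than a wrong one. This takes the place of the Gaussian fields of the dense limit.

\section{Comparison of the decoders}

For $C=3$ the hypotheses on the BP dynamics can be removed. Appendix D shows, for every $q$ and $\eta$, that $m_t\to0$ when $p\leq7/8$, and that $\pi_t$ converges to a magnetised, AT unstable law when $7/8<p<11/12$. Let $M_{\rm RS}>0$ be the limiting BP overlap in the latter case. Theorems \ref{thm:sp} and \ref{thm:two} and the bound (\ref{eq:tabound}) give the following overlaps as $t\to\infty$. Here $\pKS=0.85355\ldots$, and inequalities refer to lower limits.

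\begin{center}
\begin{tabular}{lccc}
\hline
Channel & BP & SP0 & TABP ($T=2$)\\
\hline
$p\leq\pKS$ & $0$ & $0$ & $0$\\
$\pKS<p\leq7/8$ & $0$ & $M_\infty>0$ & $0$\\
$7/8<p<11/12$ & $M_{\rm RS}$ & $\geq M_{\rm RS}^2$ & $>M_{\rm RS}$\\
\hline
\end{tabular}
\end{center}

For comparison, the magnetisation of the one-step replica symmetry breaking ground state was found in \cite{Castellani} to vanish at $\theta\simeq0.715$, that is at $p\simeq0.8575$.

The dense limit inequality $\MSP\geq\MBP$ of \cite{HK} holds at each iteration, whatever the shape of the positively biased initial surveys. In this generality it is false at finite connectivity. Take $C=3$ and $\frac12<\epsilon<1$, and replace the initialisation of section 3 as follows. With probability $f$, the survey of a bit is concentrated on its true value. Otherwise it puts mass $\epsilon$ on a quenched, unbiased random sign and $1-\epsilon$ on zero. It is then reflected according to the coupling.

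Sites with no informed neighbour contribute nothing to either overlap at $t=0$. With exactly one informed neighbour, the other two outvote it in SP0 when both oppose it, because $\epsilon^2>(1-\epsilon)^2$. SP0 then takes the majority of the three signs and has overlap $\theta/2$. By (\ref{eq:tel}), BP has overlap $\theta(1-\epsilon+\epsilon^2/2)$. Hence
\be
\MBP(0)-\MSP(0)=\frac32f\theta(1-\epsilon)^2+O(f^2),
\ee
which is positive for small $f$.

\section{Conclusion}

We have shown that SP0, which uses no knowledge of the channel, removes the whole gap between the threshold of zero temperature BP and the optimal one at every finite connectivity. We have also shown that time averaging samples the SP0 surveys, and that it strictly improves on BP in the magnetised phase below the AT point.

Several questions remain. We have not decided whether SP0 itself beats BP at long times throughout the magnetised phase, where our strict inequality is for the two-step average. The performance results are for zero temperature and for the two-body stage of the cascade. They also take $N\to\infty$ first, and so do not describe runs much longer than $\ln N$, in which the loops of the graph matter.

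\appendix

\section{Replica symmetric dynamics}

We prove lemma \ref{lem:rs}. The weight of zero evolves as $z_{t+1}=Z(z_t,m_t)$, where
\be
Z(z,m)=\sum_k\frac{d!\,z^{d-2k}}{k!^2(d-2k)!}\left(\frac{(1-z)^2-m^2}4\right)^k .
\ee
Thus $Z(z,m)\leq Z(z)\equiv Z(z,0)=\E(z+(1-z)c)^d$, with $c$ the cosine of a uniform angle. Note that $Z(1)=1$ and $Z'(1)=d$. Let $\tau_k$ be the probability that $k$ fair signs sum to zero. We claim that $Z$ has a unique fixed point $z_*\in(0,1)$, that $|Z'(z_*)|<1$, and that
\be
|Z(z)-z_*|<|z-z_*|\qquad\mbox{for }0<z<1,\ z\neq z_*.
\label{eq:attract}
\ee

For even $d$, $Z$ is strictly convex with $Z(0)=\tau_d>0$, so $z_*$ exists and is unique. The number of non-zero inputs is even with probability at least $\frac12$, and $\tau_{2k}$ decreases with $k$. Hence $z_*=Z(z_*)>\tau_d/2$. The slope $(Z(z)-z_*)/(z-z_*)$ increases strictly from $1-\tau_d/z_*>-1$ at $z=0$ to $1$ at $z=1$, which proves the claim.

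For odd $d$, $Z$ is increasing. By the symmetry of $c$,
\be
Z(z)/z=d\,\E\big((1-z)c+zv\big)^{d-1},
\ee
with $v$ independent and uniform on $[-1,1]$. This function is convex and positive. It equals $d\tau_{d-1}>1$ at $z=0$, and it equals $1$ with positive slope at $z=1$. It therefore crosses $1$ exactly once in $(0,1)$, with negative slope, and the claim follows.

Suppose that $m_t\to0$. The bound $z_{t+1}\leq Z(z_t)$ keeps $z_t$ away from $1$. It also stays away from $0$. For even $d$ this is because $Z\geq\tau_d/2$. For odd $d$, $Z(z,m_t)/z$ tends uniformly to $Z(z)/z$, which is positive and exceeds one near zero. Since $z_{t+1}=Z(z_t)+o(1)$, (\ref{eq:attract}) gives $z_t\to z_*$. Equation (\ref{eq:tel}) then gives $m_{t+1}/m_t\to d\theta\kappa$.

The Jacobian of the map on $(m,z)$ at $(0,z_*)$ is diagonal with entries $d\theta\kappa$ and $Z'(z_*)$. For $p<\pRS$ this point is attracting. Its basin is open and contains $(0,q(0))$, so it contains the initial point $(\theta\eta\,m(q),q(0))$ for small $\eta$.

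Finally, under $\pi_*$ the inputs $u_j$ are orthogonal, with $\E u_j^2=1-z_*$. The output $v=\sign\sum_ju_j$ has $\E v^2=1-z_*$ and $\E u_jv=(1-z_*)\kappa$. Bessel's inequality gives $d\kappa^2\leq1$, strictly because $v$ is not linear in the inputs. This is $\pRS>\pKS$.

\section{Superiority of SP0 to BP when the magnetisation vanishes}

We prove theorem \ref{thm:sp}(ii). By (\ref{eq:mM}) and lemma \ref{lem:rs}, $m_t\to0$ and $\pi_t\to\pi_*$.

\subsection{Concentration of the surveys}

This step uses only $m_t\to0$. Let $\rho_t$ be the smallest number such that
\be
\Var\E[g(u^t)|\D]\leq\rho_t\Var g(u^t)
\ee
for all functions $g$. At each time the survey takes finitely many values, all with full support, so $\rho_t<1$.

Let $v=\sign(u_1+\cdots+u_d)$ be formed from independent branches at time $t$. Write $g(v)=\sum_Ag_A$ in the orthogonal Hoeffding decomposition \cite{Hoeffding}, where $g_A$ depends on the inputs in $A\subseteq\{1,\ldots,d\}$ and has mean zero in each. Conditioning on $\D$ acts on each branch separately. It preserves orthogonality and multiplies $\E g_A^2$ by at most $\rho_t^{|A|}$.

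A non-constant $g(v)$ is not of the form $\sum_j\varphi(u_j)$. Indeed, the inputs $(\pm1,0,0,\ldots)$ and $(\pm1,\pm1,0,\ldots)$ give the same $v$, which would force $\varphi(\pm1)=\varphi(0)$. By compactness there is $w<1$ such that, for $\pi_t$ near $\pi_*$, the terms with $|A|=1$ carry at most a fraction $w$ of the variance. Hence
\be
\E\Var(g(v)|\D)\geq\big[1-w\rho_t-(1-w)\rho_t^2\big]\Var g(v).
\ee
We apply this to $g(v)$ and $g(-v)$, since $u^{t+1}=Jv$ and $J$ is part of the data. With $\gamma=(g(1)-g(-1))/2$,
\be
\E\Var(g(Jv)|J)=\Var g(Jv)-(1-\theta^2)\gamma^2(\E v)^2.
\ee
Here $\E v\to0$, while $\Var g(Jv)$ is at least a constant times $\gamma^2$. It follows that
\be
1-\rho_{t+1}\geq(1-o(1))(1-\rho_t)\big[1+(1-w)\rho_t\big].
\ee
Fix $\epsilon>0$. At large times, $1-\rho_t$ grows geometrically while $\rho_t\geq\epsilon$, and $\rho_t<\epsilon$ implies $\rho_{t+1}<\epsilon+o(1)$. Therefore $\rho_t\to0$, and $Q^t\to\pi_*$ in mean square. In particular $\E|S^t|\to0$.

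\subsection{Dynamics of the rescaled bias}

Consider laws of mean one and finite variance, with the Wasserstein distance $\inf\|X-Y\|_2$, the infimum being over couplings. For independent coupled pairs the differences $X_j-Y_j$ have mean zero, so
\be
\Big\|\frac J{d\theta}\sum_{j=1}^d(X_j-Y_j)\Big\|_2=\frac{\|X-Y\|_2}{\sqrt{d\theta^2}}.
\ee
For $p>\pKS$ the map (\ref{eq:W}) is thus a contraction and has a unique fixed point $W$. This is the standard contraction method \cite{Rosler}.

Put $\omega^t=m(Q^t)/m_t$, which has mean one. By (\ref{eq:tel}),
\be
\omega^{t+1}=\frac{J\sum_j\omega_j^tk_j}{\theta\sum_j\E k_j}
=\frac J{d\theta}\sum_{j=1}^d\omega^t_j+e_t,
\ee
which defines $e_t$. Each $k_j$ is independent of $\omega_j^t$ and tends to $\kappa$ in mean square. Hence $\|e_t\|_2=o(1)\|\omega^t\|_2$. The distance $\Delta_t$ between the laws of $\omega^t$ and $W$ therefore obeys
\be
\Delta_{t+1}\leq\frac{\Delta_t}{\sqrt{d\theta^2}}+o(1)\big(\Delta_t+\|W\|_2\big),
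\ee
and so $\Delta_t\to0$.

Let $\kappa_C>0$ be the analogue of $\kappa$ for $C$ inputs. The same estimate at a site shows that $S^t/(\kappa_Cm_t)$ converges in Wasserstein distance to $W_1+\cdots+W_C$. In particular $\E|S^t|=O(m_t)$.

\subsection{The limiting overlap}

The support of $W$ is symmetric, because $p<1$, and contains some $x\neq0$. By (\ref{eq:W}) it contains every sum of $d^n$ terms $\pm x(d\theta)^{-n}$. These sums have spacing $2|x|(d\theta)^{-n}\to0$ and extend to $\pm|x|\theta^{-n}$. The support is therefore the whole line.

Suppose that $W$ has atoms, the largest of mass $\alpha$. By (\ref{eq:W}), $\Prob(W_1+\cdots+W_d=s)\geq\alpha$ for some $s$. Then $s-W_2-\cdots-W_d$ must lie almost surely among the finitely many atoms of mass $\alpha$, contradicting full support. So $W$ has no atoms, and $\MSP(t)\to M_\infty$.

The property that $X$ stochastically dominates $-X$ holds for the constant $1$ and is preserved by (\ref{eq:W}). It therefore holds for $W$ and for $R=W_2+\cdots+W_C$. Independently of $R$, couple $W_1\geq W^-$, where $W^-$ has the law of $-W$. The inequality is strict with positive probability, as $\E W=1$. Since $R$ has full support,
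\be
M_\infty=\E\sign(W_1+R)>\E\sign(W^-+R)\geq\E\sign(W^--R)=-M_\infty,
\ee
and $M_\infty>0$.

\section{Comparison of two decoders on the same data}

\subsection{An ordering preserved by the dynamics}

We follow a BP message $u$ together with a companion $X$, which is either another BP message or a survey. Surveys are partially ordered by stochastic dominance, and $-X$ denotes reflection. In both cases companions are combined by a map $\Phi$, the sign of the sum or its law. This map is symmetric, increasing and odd.

For laws of $X$, write $K\succeq K'$ if every increasing function has at least as large a mean under $K$ as under $K'$, and write $\bar K$ for the reflected law. Let $u$ have probabilities $\pi_+,\pi_0,\pi_->0$, and let $K_v$ be the law of $X$ given $u=v$. We call the pair $(X,u)$ \emph{ordered} if
\be
\pi_+\geq\pi_-,\qquad K_+\succeq K_0\succeq K_-,\qquad K_v\succeq\bar K_{-v}\ \mbox{ for all }v.
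\label{eq:order}
\ee
The last condition is the same for $v=1$ and $v=-1$.

\begin{lemma}\label{lem:order}
(a) If $(X_j,u_j)$, $j\leq n$, are independent copies of an ordered pair, then $(\Phi(X_1,\ldots,X_n),\sign\sum_ju_j)$ is ordered. (b) If $(X,u)$ is ordered and $J$ is an independent sign with $\Prob(J=1)=p\geq\frac12$, then $(JX,Ju)$ is ordered.
\end{lemma}

For (a), let $\Lambda_h$ be the law of $\Phi$ given $H\equiv\sum_ju_j=h$. We first show that $\Lambda_h$ increases with $h$. This is an analogue of Efron's monotonicity theorem \cite{Efron}, which here needs no log-concavity. Let $n_\pm$ count the inputs equal to $\pm1$. The trinomial formula gives
\be
\frac{\Prob(n_-=k|H=h+1)}{\Prob(n_-=k|H=h)}\propto\frac{n-2k-h}{k+h+1},
\ee
which decreases in $k$, with the values $\infty$ and $0$ allowed at the ends. So $n_-$ decreases stochastically with $h$. Changing $h$ to $-h$ interchanges the conditional laws of $n_+$ and $n_-$, so $n_+$ increases stochastically.

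Since $n_+=n_-+h$, the quantile coupling realises both comparisons at once. Under it, the sorted inputs at $h+1$ dominate those at $h$ in every coordinate. The second condition in (\ref{eq:order}) now gives $\Lambda_{h+1}\succeq\Lambda_h$, and hence the second condition for the output.

Reflecting an input vector with sum $h$ divides its probability by $r^h$, where $r=\pi_+/\pi_-\geq1$. This gives the first condition. It also shows that the inputs given $H=-h$ are distributed as the reflected inputs given $H=h$. Applying the third condition to each input, we get $\Lambda_h\succeq\bar\Lambda_{-h}$, which settles $v=0$.

Let $\alpha_h$ and $\beta_h$ be the laws of $|H|$ given $H>0$ and given $H<0$. Their ratio is proportional to $r^h$, so $\alpha$ dominates $\beta$. Therefore
\be
\sum_{h>0}\alpha_h\Lambda_h\succeq\sum_{h>0}\beta_h\Lambda_h\succeq\sum_{h>0}\beta_h\bar\Lambda_{-h},
\ee
which is the third condition for $v=\pm1$.

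For (b), the first condition is clear. The new conditional laws are $K_0'=pK_0+(1-p)\bar K_0$ and $K'_\pm=\lambda_\pm K_\pm+(1-\lambda_\pm)\bar K_\mp$, where
\be
\lambda_\pm=\frac{p\pi_\pm}{p\pi_\pm+(1-p)\pi_\mp}.
\ee
We have $\lambda_+\geq p\geq\lambda_-$, so
\be
K_+'\succeq pK_++(1-p)\bar K_-\succeq K_0'\succeq pK_-+(1-p)\bar K_+\succeq K_-'.
\ee
Finally, $p\geq\frac12$ gives $K_0'\succeq\bar K_0'$ and $\lambda_+\geq1-\lambda_-$, whence $K'_+\succeq\bar K'_-$. This proves the lemma.

\subsection{Inequalities at every time}

An independent pair is ordered if each member dominates its own reflection. This applies to the constant survey $q$ together with a draw from it. Multiplying by the hint and the coupling, and then iterating, shows that $(Q^t,u^t)$ is ordered. Part (a) with $n=C$ extends this to a site.

Put $s_v=\E[\sign S^t|\sigma^t=v]$ and $\nu_v=\Prob(\sigma^t=v)$. The sign of the mean is an increasing, odd function of a survey, so $s_0\geq0$ and $s_+\geq-s_-$. Consequently
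\be
\MSP(t)\geq(\nu_+-\nu_-)s_+=\MBP(t)s_+ .
\ee
Moreover, since $S^t=\E[\sigma^t|\D]$,
\be
0<\MBP(t)\leq\E|S^t|=\E[\sigma^t\sign S^t]=\nu_+s_+-\nu_-s_-\leq(\nu_++\nu_-)s_+.
\ee
Thus $s_+\geq\MBP(t)$, which proves theorem \ref{thm:sp}(i).

Next consider $(u^0,u^1)$ on one edge. Before multiplication by their common coupling, these messages are independent and each dominates its reflection. By the lemma, $(u^t,u^{t+1})$ is ordered for every $t$, whichever member is taken as the companion. So is $(\sigma,\sigma')=(\sigma^t,\sigma^{t+1})$. Checking the nine values of this pair gives
\be
G_t=\frac12\E\big[\sigma\,\delta_{\sigma',0}\big]+\frac12\E\big[\sigma'\delta_{\sigma,0}\big].
\label{eq:gain}
\ee
Both terms are non-negative because $K_0\succeq\bar K_0$. This is the first part of theorem \ref{thm:two}.

\subsection{Strict improvement below the AT point}

Let $\pi_t\to\pi$ as in theorem \ref{thm:two}. We first show that successive messages keep disagreeing, by a linearisation of the type used in \cite{Castellani,Warren}. Let $a_t$ be the probability that exactly one of $u^t,u^{t+1}$ equals $1$, and $b_t$ the same for $-1$. Both are positive, by theorem \ref{thm:ta} and full support. Let $\tilde P_k$ be the probability that $d-1$ independent pairs all agree and that their common values sum to $k$. Keeping only the events in which a single input pair disagrees, we obtain
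\be
(a_{t+1},b_{t+1})^{\rm T}\geq\mathcal M(\tilde P)(a_t,b_t)^{\rm T}
\ee
componentwise.

Let $L_t$ be the product of $(a_t,b_t)$ with the positive left Perron vector of (\ref{eq:AT}). When $t$ is large and $L_t$ is small, $\tilde P$ is close to $P$. So there are $\epsilon>0$ and $\gamma>1$ such that $L_t\leq\epsilon$ implies $L_{t+1}\geq\gamma L_t$ at large times. Also, (\ref{eq:order}) gives $\Prob(u^t=u^{t+1}=\pm1)\geq\pi_t(\pm1)\pi_{t+1}(\pm1)$. Hence $\tilde P_0$ is bounded away from zero for odd $d$, and $\tilde P_{\pm1}$ are for even $d$. In both cases $L_{t+1}\geq cL_t$ for some $c>0$. Together these bounds give $\liminf L_t>0$.

Any limit point $(X,u)$ of the pairs is therefore ordered, has both marginals equal to $\pi$, and has $\Prob(X\neq u)>0$. By compactness it suffices to show that the first term of (\ref{eq:gain}) is positive for such inputs. That term is a positive combination of the quantities
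\be
\E\Big[\sign\sum_jX_j\,\Big|\,u_1,\ldots,u_C\Big],\qquad\sum_ju_j=0.
\ee
Each is non-negative by (\ref{eq:order}), since such a vector is a permutation of its reflection. We need one of them to be positive. There are three cases.

If $K_0(1)>K_0(-1)$, take all $u_j=0$.

If $K_0$ is symmetric and $K_+\neq\bar K_-$, take $(1,-1,0,\ldots,0)$. Put $Y=X_1+X_2$, which dominates $-Y$, and let $R$ be the symmetric sum of the other $X_j$. Then
\be
\E\sign(Y+R)=\sum_{k=1}^2\big[\Prob(Y\geq k)-\Prob(Y\leq-k)\big]\Prob(R\in\{k-1,k\}).
\ee
Both terms are non-negative, and $\Prob(R\in\{0,1\})>0$. Independently of $X_2$, couple $X_1\geq X'$ with $X'\sim\bar K_-$. Then $X'+X_2$ is symmetric, and $X_1>X'=-X_2$ has positive probability. So $\E\sign Y>0$, and the term $k=1$ is positive.

The remaining case, with $K_0$ symmetric and $K_+=\bar K_-$, cannot occur. It would give $m(\pi)=\E X=m(\pi)m(K_+)$, so that $K_\pm$ is concentrated on $\pm1$. Equality of the marginals would then force $X=u$ almost surely. This completes the proof of theorem \ref{thm:two}.

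\section{Global dynamics for connectivity three}

For $d=2$ the replica symmetric recursion \cite{Castellani} is
\be
m'=\theta m(1+z),\qquad z'=\frac13+\frac32\Big(z-\frac13\Big)^2-\frac{m^2}2.
\ee
Let $\theta\leq5/6$. At every time $0<m\leq\theta(1-z)$, so $z'\geq z^2+\frac{11}{72}(1-z)^2\geq\frac{11}{83}>\frac18$. Also $z'\leq Z(z)$, which is less than $z$ on $(\frac13,1)$ and less than $\frac25$ on $[\frac18,\frac25]$. Every orbit therefore enters and remains in the region
\be
\mathcal R=\Big\{\frac18\leq z\leq\frac25,\ 0<m\leq\theta(1-z)\Big\}.
\ee

Suppose first that $\theta\leq3/4$, and put $x=z-\frac13$. In $\mathcal R$ we have $x'\leq\frac5{16}|x|$ and $\ln(m'/m)\leq\frac34x$. Hence $V=\ln m+2\max(x,0)$ satisfies $V'\leq V-|x|/8$. Either $V\to-\infty$, or $x\to0$ and so $m^2=3x^2-2x'\to0$. In both cases $m_t\to0$.

Now let $3/4<\theta\leq5/6$. The region contains the fixed point
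\be
z=\frac1\theta-1,\qquad m^2=(1-z)(1-3z).
\label{eq:fp}
\ee
In the coordinates $(\zeta,z)$, with $\zeta=\ln m+\frac23z$, the region is convex and the Jacobian is
\be
\left(\begin{array}{cc}1-\frac23m^2&A\\-m^2&B\end{array}\right),
\ee
where $B=3z-1+\frac23m^2$ and $A=\frac1{1+z}-\frac23+\frac23B$. On $\mathcal R$ we have $0<A-\frac23B<\frac13$ and
\be
-\frac{11}{18}\leq A+\frac23B=\frac1{1+z}+4z-2+\frac89m^2<0.54 .
\ee
These bounds follow on inserting $m=0$ and $m=\frac56(1-z)$, since both resulting functions increase with $z$. Thus $|A|+\frac23|B|\leq\frac{11}{18}$.

In the norm $|\rmd\zeta|+\frac58|\rmd z|$, the Jacobian therefore has norm at most $\max(1-m^2/24,\,44/45)$. The distance to the fixed point never increases, so the orbit stays in a compact convex set on which $m$ is bounded away from zero. There the contraction is uniform, and the orbit converges to (\ref{eq:fp}).

This law has full support, and substitution in (\ref{eq:AT}) gives
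\be
\det(I-\mathcal M)=\frac{(1-z)(1-5z)}{1+z}.
\ee
It is therefore AT unstable for $z>\frac15$, that is for $p<11/12$, in agreement with \cite{Castellani}.

\end{document}
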